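\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

{\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}

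\begin{document}

\begin{center}
{\boldmath\LARGE\bf The exact range of the optimal paving bound \vspace{0.5ex}\\ for MASAs in II$_1$ factors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Let $A$ be a MASA in a II$_1$ factor $M$ and let $n\geq 3$. We prove that the best constant for paving self-adjoint contractions in $M^\omega\ominus A^\omega$ with $n$ projections in $A^\omega$ is at least $2\sqrt{n-1}/n$, with equality if and only if the normalizer of $A$ generates a direct sum of algebras of type I$_1$ and I$_2$. Thus the estimate of Popa and Vaes is sharp for every singular MASA. Their conjecture that it holds for all MASAs is false for each $n\geq 3$: it fails for every Cartan subalgebra of a II$_1$ factor, and for the diagonal MASA of $\cB(\ell^2\N)$.
\end{abstract}

\section{Introduction}

In its paving form, the problem of Kadison and Singer \cite{KS59} concerns the diagonal MASA (maximal abelian $^*$-subalgebra) $\cD\subset\cB(\ell^2\N)$. It asks whether, for a self-adjoint contraction $x$ with zero diagonal, one can make $\|\sum_{i=1}^n p_ixp_i\|$ smaller than any given $\eps>0$ by a suitable partition of $1$ with projections $p_i\in\cD$. Marcus, Spielman and Srivastava \cite{MSS13} proved that one can. Ravichandran and Srivastava \cite{RS17} then showed that $n\leq 36\eps^{-2}$ projections suffice, and the exponent $2$ cannot be lowered \cite{CEKP07}.

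Following \cite{P13}, Popa and Vaes \cite{PV14,PV15} studied the same question for the ultrapower $A^\omega\subset M^\omega$ of a MASA with a normal conditional expectation, where $\omega$ is a free ultrafilter on $\N$. Their quantitative invariant is
$$\eps(A\subset M;n)=\sup_x\;\inf_{p_1,\ldots,p_n}\Bigl\|\sum_{i=1}^n p_ixp_i\Bigr\|\;,$$
where $x$ runs over the self-adjoint contractions in $M^\omega\ominus A^\omega$ and $p_1,\ldots,p_n$ over the partitions of $1$ with projections in $A^\omega$. The inclusion $\cD\subset\cB(\ell^2\N)$ is its own ultrapower. Put
$$\theta_n=2\sqrt{n-1}/n\;.$$
The main theorem of \cite{PV15} says that if $A$ is a singular MASA in a II$_1$ factor, then any countable set of contractions in $M^\omega\ominus A^\omega$ can be paved simultaneously with $n$ projections and norm at most $\theta_n$. The bound was shown there to be attained for certain singular MASAs, such as $L(\Z)\subset L(\Z*\Z/2\Z)$. Popa and Vaes conjectured that $\eps(A\subset M;n)=\theta_n$ in general, singling out the case of $\cD\subset\cB(\ell^2\N)$. The lower bound was left open even for singular MASAs. The order of magnitude has recently been confirmed in \cite{OAI26}, with $5\cdot10^8\eps^{-2}$ projections for an arbitrary MASA.

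In this paper we settle the conjecture, by determining the MASAs in II$_1$ factors for which it holds. Denote by $\cN_M(A)$ the normalizer of $A$. We prove in Theorem \ref{thm.main} that $\eps(A\subset M;n)\geq\theta_n$ for every MASA in a II$_1$ factor, and that for each $n\geq3$,
$$\eps(A\subset M;n)=\theta_n\quad\Longleftrightarrow\quad \cN_M(A)''\ \text{is a direct sum of algebras of type I$_1$ and I$_2$.}$$
In all other cases $\eps(A\subset M;n)\geq\theta_n+\delta_n$, where $\delta_n>0$ depends only on $n$. The strict inequality also holds for $\cD\subset\cB(\ell^2\N)$, where it is witnessed by finite matrices. We further show that the bound $\theta_n$ holds for the simultaneous paving of \emph{two} self-adjoint contractions only if $A$ is singular. It was known that for MASAs with large normalizer the paving size grows with the number of operators (\cite[Remark 5.2]{PV14}, \cite{RS17}).

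To obtain the lower bounds, we first construct elements of $M^\omega$ that are free, with amalgamation, from an algebra containing the whole of $A^\omega$. No choice of partition can then avoid freeness, and this gives $\eps(A\subset M;n)\geq\theta_n$. Next, suppose that $A$ is normalized by matrix units of size $d$. A partition in $A^\omega$ then defines a random coloring of $d$ points with $n$ colors. We dilate a small $d\times d$ matrix $y$ with zero diagonal to a self-adjoint unitary $x$, most of which is in free position and so has no room to spare in a paving of norm $\theta_n$. Such a paving forces the random coloring to satisfy a matrix inequality, and a trace identity turns this inequality into an equality. For suitable $y$ with $d=3$, the top of the spectrum requires the three points to have the same color with probability $n^{-2}\det(1-\sqrt{n-1}\,y)$. The bottom of the spectrum requires probability $n^{-2}\det(1+\sqrt{n-1}\,y)$, a contradiction. For $d=2$ the two requirements agree, and they tell us which coloring to use. Together with Popa's free independence theorem \cite{P13}, this gives the upper bound beyond the singular case.

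The idea of playing the two ends of the spectrum against each other is suggested by the Bilu--Linial signing conjecture. There the bound $2\sqrt{d-1}$ holds for one end of the spectrum of a signed $d$-regular graph, and Xu \cite{Xu26} and Beiruty \cite{Be26} have recently shown that it can fail for the norm. Our gap $\delta_n$ is small, and we do not determine $\eps(A\subset M;n)$ when it exceeds $\theta_n$ (see Remark \ref{rem.open}).

\section{Preliminaries}

Unless stated otherwise, von Neumann algebras carry a faithful normal tracial state $\tau$. We denote by $E_D$ the trace preserving conditional expectation onto a subalgebra $D\subset\cM$, and by $\cM\ominus D$ its kernel. We write $a>0$ when $a$ is positive and invertible.

The estimate in \cite{PV15} rests on the norm calculations of Akemann and Ostrand \cite{AO74}. We use instead the subordination property of resolvents in amalgamated free products, due to Biane \cite{Bi98} and Voiculescu \cite{Vo00}, and a converse in the spirit of Lehner's norm formula \cite{Le99}. We need both at real points, and include the proofs. In the next two lemmas, $\cM$ is generated by subalgebras $\cB$ and $\cC$ that are free over a common subalgebra $D$. A \emph{reduced word} is a product of letters taken alternately from $\cB\ominus D$ and $\cC\ominus D$.

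\begin{lemma}\label{lem.sub}
Let $b\in\cB$ and $x\in\cC$ be self-adjoint, with $Y=b-x>0$. There exist self-adjoint $w,\Sigma\in D$ such that $w-x>0$, $b-\Sigma>0$ and
$$E_\cC(Y^{-1})=(w-x)^{-1},\qquad E_\cB(Y^{-1})=(b-\Sigma)^{-1},\qquad E_D(Y^{-1})=(w-\Sigma)^{-1}\;.$$
\end{lemma}
\begin{proof}
Write $L^2(\cM)=L^2(D)\oplus\cH_\cB\oplus\cH_\cC$, sorting reduced words by their last letter, and let $Y$ act by left multiplication. Its corner between $\cH_\cB$ and $\cH_\cC$ is zero. Let $Y_\cC>0$ be its compression to $\cH_\cC$, and let $V_\cC:L^2(D)\to\cH_\cC$ be its corner between these two spaces. The operator $S_\cC=V_\cC^*Y_\cC^{-1}V_\cC$ commutes with the right action of $D$, so $S_\cC\in D$. Define $S_\cB$ likewise, and put $\Sigma=E_D(x)+S_\cC$ and $w=E_D(b)-S_\cB$. The Schur complement of $Y$ on $L^2(D)$ is $w-\Sigma$, which gives the third formula.

Multiplication identifies $L^2(\cM)\ominus L^2(\cB)$ with $\cH_\cC\ot_DL^2(\cB)$. In the resulting decomposition of $L^2(\cM)$,
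$$Y=\begin{pmatrix}b-E_D(x)&V_\cC^*\ot1\\ V_\cC\ot1&Y_\cC\ot1\end{pmatrix}.$$
So the Schur complement of $Y$ on $L^2(\cB)$ is $b-\Sigma$. It is therefore positive and invertible, with inverse $E_\cB(Y^{-1})$. The first formula follows by symmetry.
\end{proof}

We will apply this lemma to $b=\theta p+L(1-p)$, where $p\in\cB$ is a projection and $p(\theta-x)p$ is positive and invertible in $p\cM p$. For $L$ large we have $b-x>0$, and as $L\to\infty$, $(b-x)^{-1}$ converges in norm to the inverse of $p(\theta-x)p$ in $p\cM p$. Hence, for any projection $z$ commuting with $p$,
\begin{equation}\label{eq.count}
\lim_{L\to\infty}\tau\bigl(z(\theta-x)(b-x)^{-1}\bigr)=\tau(zp)\;.
\end{equation}

\begin{lemma}\label{lem.upper}
Let $p\in\cB$ be a projection, $x=x^*\in\cC$ and $\theta\in\R$. Let $w,g\in D$ satisfy $g>0$ and $w-x>0$, and put $\Sigma=w-g^{-1}$. Assume that $p(\theta-\Sigma)p$ is positive and invertible in $p\cB p$, with inverse $R$. If $E_D(R)\leq g$ and $E_D((w-x)^{-1})\leq g$, then $pxp\leq\theta p$.
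\end{lemma}
\begin{proof}
Let $f_\cB$ be the projection of $L^2(\cM)$ onto the closed span of $D$ and the reduced words whose first letter is in $\cC\ominus D$. Define $f_\cC$ symmetrically. These projections commute with $D$, and $f_\cB+f_\cC\geq1$. Also $f_\cB bf_\cB=E_D(b)f_\cB$ for $b\in\cB$. Thus $E_D(R)\leq g$ gives $\|R^{1/2}g^{-1/2}f_\cB\|\leq1$, that is, $pg^{-1}f_\cB p\leq p(\theta-\Sigma)p$. In the same way, $g^{-1}f_\cC\leq w-x$. Adding, we get $pg^{-1}p\leq p(\theta-x+g^{-1})p$.
\end{proof}

Singularity enters only through the following result, which is also the starting point of \cite{PV15}.

\begin{theorem}[{\cite[Theorem 4.1(a)]{P13}}]\label{thm.popa}
Let $A$ be a singular MASA in a {\rm II}$_1$ factor $M$ and let $X\subset M^\omega\ominus A^\omega$ be countable. There is a diffuse von Neumann subalgebra $A_0\subset A^\omega$ such that $\tau(x_0v_1x_1\cdots v_kx_k)=0$ whenever $k\geq1$, $v_i\in A_0\ominus\C1$, $x_1,\ldots,x_{k-1}\in X$ and $x_0,x_k\in X\cup\{1\}$.
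\end{theorem}

Let $A$ be a MASA in a II$_1$ factor $M$. A \emph{normalizing system of size $d$} is a system of nonzero matrix units $(e_{jl})_{1\leq j,l\leq d}$ in $M$ with $e_{jj}\in A$ and $e_{jl}Ae_{lj}=Ae_{jj}$. We do not require that $\sum_je_{jj}=1$.

\begin{lemma}\label{lem.norm}
The MASA $A$ is singular if and only if there is no normalizing system of size $2$. Moreover, the following conditions are equivalent.

$(a)$ $\cN_M(A)''$ is a direct sum of algebras of type {\rm I}$_1$ and {\rm I}$_2$ (either may be zero).

$(b)$ There is no normalizing system of size $3$.

$(c)$ $A\subset M$ is isomorphic to $r(\C^2\ot A_1)\subset r(M_2(\C)\ot M_1)r$, where $A_1$ is a singular MASA in a {\rm II}$_1$ factor $M_1$ and $r\in\C^2\ot A_1$ is a projection.
\end{lemma}
\begin{proof}
Call a partial isometry $v$ a partial normalizer if $v^*v,vv^*\in A$ and $vAv^*=Avv^*$. If such a $v$ is not in $A$, it induces a nontrivial partial automorphism of $A$, so there is a nonzero projection $e\leq v^*v$ in $A$ with $vev^*\perp e$. This gives a normalizing system of size $2$. Conversely, for any normalizing system and $j\neq l$, the unitary $e_{jl}+e_{lj}+1-e_{jj}-e_{ll}$ normalizes $A$ and is not in $A$. This proves the first statement. It also shows that $e_{jl}\in\cN_M(A)''$, whence $(a)\Rightarrow(b)$.

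Assume $(b)$. Let $v$ be the sum of a maximal family of partial normalizers whose initial and final projections are all mutually orthogonal. Put $e=v^*v$, $f=vv^*$, $M_1=(1-f)M(1-f)$ and $A_1=A(1-f)$. Suppose that $A_1\subset M_1$ has a normalizing system $(e_{jl})$ of size $2$. By maximality, after cutting it down and relabeling, we may assume $e_{11}\leq e$. Then $e_{11},e_{22},ve_{11}v^*$ form the diagonal of a normalizing system of size $3$, a contradiction. So $A_1$ is singular, and $(c)$ holds with $r=1\oplus e$.

Under $(c)$, the entries of a unitary in $\cN_M(A)$ are partial normalizers of $A_1$, hence belong to $A_1$. So $\cN_M(A)''\subset r(M_2(\C)\ot A_1)r$, which gives $(a)$.
\end{proof}

\section{Free independence from an ultraproduct MASA}

Theorem \ref{thm.popa} produces a subalgebra that is free from a set given in advance. For a lower bound we need one element that is free from all partitions at once. For diagonal matrices with scalar entries, this kind of uniform freeness follows from concentration of measure (see \cite{JK24}). Here the entries lie in arbitrary tracial algebras, and we use a free central limit argument on expanders instead. We view $\C^N$ as the diagonal of $M_N(\C)$.

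\begin{proposition}\label{prop.free}
Let $F$ be a full matrix algebra and $D_0\subset F$ a unital $^*$-subalgebra. There exist integers $N_r$ and self-adjoint unitaries $u_r\in(D_0'\cap F)\ot M_{N_r}(\C)$ with the following property. Given any tracial von Neumann algebras $P_r$, put
$$\bM=\prod_\omega F\ot M_{N_r}(\C)\ot P_r,\qquad\cB=\prod_\omega F\ot\C^{N_r}\ot P_r,\qquad Q=\prod_\omega P_r\;,$$
and $D=D_0\ot Q\subset\cB$. Then $u=(u_r\ot1)_r$ commutes with $D$, and $\cB$ and $u\cB u$ are free over $D$. In particular, $E_\cB(ux_0u)=E_{D_0}(x_0)$ for all $x_0\in F$.
\end{proposition}
\begin{proof}
Fix a finite group $\Gamma$ of unitaries generating $D_0'\cap F$. Let $r\geq2$ and $K=2r|\Gamma|$. Choose $N=N_r$ and permutation matrices $\pi_{h,l}\in M_N(\C)$, for $h\in\Gamma$ and $1\leq l\leq r$, such that:

$(i)$ every nontrivial reduced group word of length at most $r$ in the $\pi_{h,l}$ fixes at most $K^{-r}N$ points;

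$(ii)$ for every $h$, the restriction of $\frac1r\sum_l\pi_{h,l}$ to the orthogonal complement of the constant vectors has norm at most $2/\sqrt r$.

Independent uniformly random permutations have these properties with probability tending to $1$ as $N\to\infty$. Indeed, the proportion of fixed points of a given nontrivial word tends to $0$ in probability \cite{Ni94}. By \cite{BC19}, the norm in $(ii)$ tends in probability to the corresponding norm for free Haar unitaries, which is $2\sqrt{r-1}/r$ by \cite{AO74}.

Let $v_1,\ldots,v_K$ be the list of the unitaries $h\ot\pi_{h,l}$ and their adjoints, regarded also as free generators and their inverses. Put
$$s_r=K^{-1/2}\sum_jv_j\;,\qquad u_r=\sgn(s_r)\;,$$
where $\sgn(0)=1$. The $v_j$ normalize $\cB_r=F\ot\C^N\ot P_r$ and commute with $D_r=D_0\ot1\ot P_r$. Define $\Phi_r(b)=K^{-1}\sum_jv_jbv_j^*$. On $F\ot1\ot P_r$, this map is $E_{D_r}$. On the orthogonal complement of $F\ot1\ot P_r$ in $L^2(\cB_r)$, it has norm at most $2/\sqrt r$ by $(ii)$. Thus
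\begin{equation}\label{eq.gap}
\|\Phi_r(b)\|_2\leq2r^{-1/2}\|b\|_2\quad\text{for all}\;\;b\in\cB_r\ominus D_r\;.
\end{equation}

Let $t\leq r$ and let $b_1,\ldots,b_t\in\cB_r$ be contractions. Expand $\tau(s_rb_1\cdots s_rb_t)$ as a sum over words $(j_1,\ldots,j_t)$. By $(i)$, the words that are nontrivial in the free group contribute at most $K^{t/2-r}\leq K^{-1}$ in total. The trivial words form the union of the sets $W_\rho$, where $\rho$ is a noncrossing pairing of $\{1,\ldots,t\}$ and $W_\rho$ consists of the words in which paired letters are inverse to each other. We have $|W_\rho|=K^{t/2}$ and $|W_\rho\cap W_{\rho'}|\leq K^{t/2-1}$ for $\rho\neq\rho'$. Hence
\begin{equation}\label{eq.moment}
\tau(s_rb_1\cdots s_rb_t)=\sum_\rho\frac1{|W_\rho|}\sum_{j\in W_\rho}\tau(v_{j_1}b_1\cdots v_{j_t}b_t)+O(K^{-1})\;,
\end{equation}
with a constant that depends only on $t$. In particular, the moments of $s_r$ converge to those of the semicircle law.

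Now take odd integers $k_1,\ldots,k_t$, and assume that $b_1,\ldots,b_{t-1}\in\cB_r\ominus D_r$. For $r$ large, apply \eqref{eq.moment} to $\tau(s_r^{k_1}b_1\cdots s_r^{k_t}b_t)$ and fix a pairing $\rho$. Delete, as long as possible, two adjacent paired letters lying in the same factor $s_r^{k_i}$; their product is $1$. Every factor keeps an odd number of letters. The remaining noncrossing pairing has two adjacent paired letters, and these enclose some $b_i$ with $i<t$. Averaging over this pair produces $\Phi_r(b_i)$. So by \eqref{eq.gap}, $\rho$ contributes at most $2r^{-1/2}$.

It follows that for every odd polynomial $q$, the trace $\tau(q(s_r)b_1\cdots q(s_r)b_t)$ tends to $0$, uniformly in the $b_i$. By convergence of moments, $\|u_r-q(s_r)\|_t$ tends to the $L^t$-norm of $\sgn-q$ for the semicircle law, and this can be made arbitrarily small. H\"older's inequality now gives
$$\tau(ub_1ub_2\cdots ub_t)=0\quad\text{for all}\;\;t\geq1,\;\;b_1,\ldots,b_{t-1}\in\cB\ominus D,\;\;b_t\in\cB\;.$$
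In other words, $E_\cB(ub_1u\cdots b_{t-1}u)=0$. Since $u$ commutes with $D$, this implies that $\cB$ and $u\cB u$ are free over $D$, and that $E_\cB(ubu)=E_D(b)$ for $b\in\cB$.
\end{proof}

We will use the subalgebra $\cC=u(F\ot Q)u$, which is free from $\cB$ over $D$. For computations inside $\cC$, we identify it with $F\ot Q$. This identification is the identity on $D$.

\section{Admissible colorings and a dilation}

The constant $\theta_n$ appears through the following identity, valid for $n\geq2$ and $0\leq\sigma<1$:
\begin{equation}\label{eq.psi}
\frac{\sigma(\theta_n-\sigma)}{1-\sigma^2}=\frac{1-\psi(\sigma)}n\;,\qquad\text{where}\quad\psi(\sigma)=\frac{(1-\sqrt{n-1}\,\sigma)^2}{1-\sigma^2}\geq0\;.
\end{equation}
For the rest of this section, fix $n\geq3$ and write $k=n-1$, $\beta=\sqrt k>1$ and $\theta=\theta_n<1$. For a self-adjoint contraction $y$, put
$$g(y)=\frac{\beta+y}{\beta^2-1}\;,\qquad\phi(y)=\beta-g(y)^{-1}=\frac{1+\beta y}{\beta+y}\;,\qquad T(y)=\theta-\phi(y)=\frac{1-\beta y}{n\,g(y)}\;.$$
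Note that $T(y)>0$ when $\|y\|<1/\beta$.

A \emph{coloring} is a map $c:\{1,\ldots,d\}\to\{1,\ldots,n\}$. Let $P_i^c\in M_d(\C)$ be the diagonal projection onto $c^{-1}(i)$. For $Y\in M_d(\C)$, write $Y_c=\sum_iP_i^cYP_i^c$.

\begin{definition}
Let $y\in M_d(\C)$ be a self-adjoint contraction with zero diagonal. A probability measure $\nu$ on the colorings is \emph{admissible for $y$} if $T(y)_c>0$ for all $c$ in its support, and
\begin{equation}\label{eq.adm}
\sum_c\nu(c)\,\bigl(T(y)_c\bigr)^{-1}\leq n\,g(y)\;.
\end{equation}
\end{definition}

We denote by $\pi(\nu)$ the probability that $c$ is constant.

\begin{lemma}\label{lem.adm}
$1^\circ$ Let $d=2$. Let $\nu_y$ be the unique probability measure that is invariant under permutations of the colors and has $\pi(\nu_y)=\max(0,1-k|y_{12}|^2)/n$. Then $\nu_y$ is admissible for both $y$ and $-y$. If $0<|y_{12}|<1/\beta$, every $\nu$ that is admissible for $y$ has $\pi(\nu)=\pi(\nu_y)$.

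$2^\circ$ Let $d=3$ and let $y$ be circulant, with $\|y\|<1/\beta$ and three distinct eigenvalues. Every $\nu$ that is admissible for $y$ has
$$\pi(\nu)=n^{-2}\det(1-\beta y)\;.$$
In particular, if $\det y\neq0$, no measure is admissible for both $y$ and $-y$.
\end{lemma}
\begin{proof}
Put $t=y/\beta$ and
$$U=(1-kt)(1+t)^{-1}=n(1+t)^{-1}-k\;.$$
With $\lambda=(\beta^2-1)/(n\beta)$, we have $T(y)=\lambda U$ and $ng(y)=\lambda^{-1}(1+t)$. So \eqref{eq.adm} reads
\begin{equation}\label{eq.adm2}
\sum_c\nu(c)\,U_c^{-1}\leq1+t\;.
\end{equation}
Since $U_c^{-1}$ is block diagonal, $\Tr(UU_c^{-1})=d$. Since $t$ has zero diagonal, also $\Tr(U(1+t))=\Tr(1-kt)=d$. When $\|y\|<1/\beta$ we have $U>0$, and therefore \eqref{eq.adm2} can only hold with equality.

$1^\circ$ Put $s=|t_{12}|$, so that $t^2=s^2$ and $k^2s^2=k|y_{12}|^2$. If $c$ is not constant, then $U_c>0$ and $U_c^{-1}=(1-s^2)/(1+ks^2)$. When $ks\geq1$, this is at most $1-s\leq1+t$, so $\nu_y$ is admissible. When $ks<1$, we have $U>0$ and
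$$U^{-1}=\frac{1+ks^2+nt}{1-k^2s^2}\;,\qquad\pi(\nu_y)=\frac{1-k^2s^2}n\;,\qquad1-\pi(\nu_y)=\frac{k(1+ks^2)}n\;.$$
So the left side of \eqref{eq.adm2} equals $\frac1n(1+ks^2+nt)+\frac kn(1-s^2)=1+t$. Clearly $\nu_{-y}=\nu_y$. If $0<ks<1$, the off-diagonal entry of the equality \eqref{eq.adm2} determines $\pi(\nu)$.

$2^\circ$ Put $a=t_{12}=t_{23}=t_{31}$. If $a^3$ were real, $t$ would be conjugate by a diagonal unitary to a matrix whose off-diagonal entries are real and all equal, and so would have a multiple eigenvalue. Thus $a$ and $\bar a^2$ are linearly independent over $\R$.

We compute the $(1,2)$ entry of the equality \eqref{eq.adm2}. If $c$ is constant, then $U_c^{-1}=\frac nk(1-kt)^{-1}-\frac1k$, whose $(1,2)$ entry is $n(a+k\bar a^2)/\det(1-kt)$. If $c(1)=c(2)\neq c(3)$, the $(1,2)$ entry of $U_c^{-1}$ is a real multiple of $U_{12}=-n(a-\bar a^2)/\det(1+t)$. For all other $c$ it is $0$. Therefore
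$$\mu(a+k\bar a^2)+\mu'(a-\bar a^2)=a\;,\qquad\text{with}\quad\mu=\frac{n\,\pi(\nu)}{\det(1-kt)}\quad\text{and}\quad\mu'\in\R\;.$$
This forces $\mu+\mu'=1$ and $\mu'=k\mu$, so $\mu=1/n$. Since $kt=\beta y$, the formula follows. Finally, $\det(1+\beta y)-\det(1-\beta y)=2\beta^3\det y$.
\end{proof}

We now show that a paving of norm close to $\theta$ forces approximate admissibility. Let $y\in M_d(\C)$ be a self-adjoint circulant matrix with zero diagonal and $\|y\|<1/\beta$. Let $\xi_1,\ldots,\xi_d$ be the Fourier basis, and assume that the corresponding eigenvalues $y_1,\ldots,y_d$ lie in $\frac1{4n}\Z$. Put $h=8n$ and let $m\geq2$ be an integer. Consider
$$\cH=(\C^d\ot\C^h)\oplus\cK_1\oplus\cdots\oplus\cK_d\;,\qquad\dim\cK_\alpha=hm\;,$$
and let $z_0,z_1,\ldots,z_d$ be the projections onto the summands. Let $F$ be the algebra of all operators on $\cH$, and
$$D_0=M_d(\C)\oplus\C z_1\oplus\cdots\oplus\C z_d\subset F\;,$$
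where $M_d(\C)$ acts on $\C^d\ot\C^h$ and has unit $z_0$.

Choose decompositions $\cK_\alpha=\C^h\oplus\cK_\alpha^+\oplus\cK_\alpha^-$ with $\dim\cK_\alpha^\pm=h(m-1\pm y_\alpha)/2$. Define a self-adjoint unitary $x_0\in F$ to be $\pm1$ on $\cK_\alpha^\pm$, and
$$\begin{pmatrix}y_\alpha&\sqrt{1-y_\alpha^2}\\ \sqrt{1-y_\alpha^2}&-y_\alpha\end{pmatrix}\quad\text{on}\quad(\xi_\alpha\ot\C^h)\oplus\C^h\;.$$
We call any such $x_0$ an \emph{$m$-dilation} of $y$. The dimensions are chosen so that $z_\alpha x_0z_\alpha$ has trace $0$ for $\alpha\geq1$, whence $E_{D_0}(x_0)=y\oplus0$. Note that $-x_0$ is an $m$-dilation of $-y$.

Apply Proposition \ref{prop.free} to $D_0\subset F$ and keep its notation. Call a partition of $1$ with projections $p_1,\ldots,p_n\in\cB$ \emph{classical} if the $p_i$ commute with $z_0,\ldots,z_d$ and
$$p_iz_0=\sum_cP_i^c\,q_c\;,$$
where $(q_c)_c$ is a partition of $z_0$ with projections in $\cB$ that commute with $M_d(\C)$. Put $\nu(c)=\tau(q_c)/\tau(z_0)$, and let $\bar\nu$ be the average of $\nu$ over the cyclic shifts of $\{1,\ldots,d\}$.

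\begin{proposition}\label{prop.force}
There are constants $C$ and $m_0$, depending only on $n$ and $y$, with the following property. Let $m\geq m_0$, let $x_0$ be an $m$-dilation of $y$, and put $x=ux_0u$. If a classical partition satisfies $p_ixp_i\leq(\theta+m^{-2})p_i$ for all $i$, then
$$\sum_c\bar\nu(c)\,\bigl(T(y)_c\bigr)^{-1}\leq n\,g(y)+Cm^{-1/2}\;.$$
\end{proposition}
\begin{proof}
All constants below depend only on $n$ and $y$. Put $\theta'=\theta+2m^{-2}$ and take $m$ so large that $\theta'<1$. Let $\Tr$ be the multiple of $\tau$ with $\Tr(z_0)=d$, so that $\Tr(z_\alpha)=m$ for $\alpha\geq1$. Put $b_i=\theta'p_i+L(1-p_i)$. By \eqref{eq.count}, we can fix $L$ so large that all $b_i-x>0$ and
\begin{equation}\label{eq.total}
\sum_{i=1}^n\Tr\bigl(z_\alpha(\theta'-x)(b_i-x)^{-1}\bigr)\geq m-\frac1m\qquad\text{for}\;\;\alpha=1,\ldots,d\;.
\end{equation}

\emph{Step 1: an identity for one color.} Fix $i$ and write $b=b_i$. Take $w,\Sigma\in D$ as in Lemma \ref{lem.sub}, and put $H=(w-x)^{-1}=E_\cC((b-x)^{-1})$. Write $w=w_0\oplus w_1\oplus\cdots\oplus w_d$, with $w_0\in M_d(\C)\ot Q$ and $w_\alpha\in Q$. Restricting $w-x>0$ to $\cK_\alpha^+$ gives $w_\alpha-1>0$. So $\sigma_\alpha=w_\alpha^{-1}$ has spectrum in $(0,1)$.

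Taking a Schur complement in $F\ot Q$, we find
$$z_0Hz_0=(w_0-\Sigma_0)^{-1}\;,\qquad\text{where}\quad\Sigma_0=\sum_\alpha\xi_\alpha\xi_\alpha^*\ot\frac{y_\alpha+\sigma_\alpha}{1+y_\alpha\sigma_\alpha}\;.$$
This element lies in $Dz_0$, and $E_D(H)=(w-\Sigma)^{-1}$. Hence $\Sigma z_0=\Sigma_0$.

Let $H_\alpha\in Q$ be the diagonal entry of $z_0Hz_0$ at $\xi_\alpha$, and write $a=y_\alpha$. On $\cK_\alpha^\pm$, $H$ equals $(w_\alpha\mp1)^{-1}$. Its compression to $\C^h\subset\cK_\alpha$ is
$$(w_\alpha+a)^{-1}+(1-a^2)(w_\alpha+a)^{-1}H_\alpha(w_\alpha+a)^{-1}\;.$$
Since $(\theta'-x)H=1-(w-\theta')H$, we obtain
\begin{align*}
\Tr\bigl(z_\alpha(\theta'-x)H\bigr)={}&\tau\Bigl(\frac{m-1+a}2\cdot\frac{\theta'-1}{w_\alpha-1}+\frac{m-1-a}2\cdot\frac{\theta'+1}{w_\alpha+1}+\frac{\theta'+a}{w_\alpha+a}\Bigr)\\
&-\tau\Bigl(\frac{(1-a^2)(w_\alpha-\theta')}{(w_\alpha+a)^2}\,H_\alpha\Bigr)\;.
\end{align*}
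In terms of the functions
$$f(\sigma)=\frac{\sigma(\theta'-\sigma)}{1-\sigma^2}\;,\qquad\kappa(\sigma)=\frac{(1-a^2)\,\sigma(1-\theta'\sigma)}{(1+a\sigma)^2}\;,\qquad\chi(\sigma)=\frac{\sigma(1+a\sigma)}{1-\sigma^2}\;,$$
this becomes
\begin{equation}\label{eq.identity}
\Tr\bigl(z_\alpha(\theta'-x)H\bigr)=m\,\tau(f(\sigma_\alpha))+\tau\bigl(\kappa(\sigma_\alpha)\chi(\sigma_\alpha)\bigr)-\tau\bigl(\kappa(\sigma_\alpha)H_\alpha\bigr)\;.
\end{equation}
As $z_\alpha(\theta'-x)\in\cC$, the left side is the $i$-th term of \eqref{eq.total}.

\emph{Step 2: summing over the colors.} Let $\kappa_0>0$ be the value of $\kappa$ at $\sigma=1/\beta$ when $\theta'$ is replaced by $\theta$. Note that $\kappa\geq0$ on $[0,1)$ and $\chi(1/\beta)=g(a)$. For $0\leq\sigma<1$, we have
\begin{gather*}
(\sigma-1/\beta)^2\leq\psi(\sigma)\;,\qquad(1-\sigma^2)^{-1}\leq C_1(1+\psi(\sigma))\;,\\
|\kappa(\sigma)\chi(\sigma)-\kappa_0g(a)|\leq C_1\bigl(\psi(\sigma)^{1/2}+\psi(\sigma)+m^{-2}\bigr)\;.
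\end{gather*}
Indeed, $\kappa\chi$ is Lipschitz in $(\sigma,\theta')$ for $\sigma\leq(1+1/\beta)/2$, and for larger $\sigma$ the function $\psi$ is comparable to $(1-\sigma^2)^{-1}$. Also, by \eqref{eq.psi},
$$f(\sigma)=\frac{1-\psi(\sigma)}n+\frac{2m^{-2}\sigma}{1-\sigma^2}\;.$$
We now display the dependence on $i$ and put $\Psi=\sum_i\tau(\psi(\sigma_{\alpha,i}))$. Inserting \eqref{eq.identity} in \eqref{eq.total} gives
$$\frac mn\Psi+\sum_i\tau\bigl(\kappa(\sigma_{\alpha,i})H_{\alpha,i}\bigr)\leq n\kappa_0g(a)+C_2\bigl(\Psi^{1/2}+\Psi+m^{-1}\bigr)\;.$$
Both terms on the left are nonnegative. So for $m$ large, $\Psi=O(1/m)$. We conclude that, for all $\alpha$ and $i$,
\begin{equation}\label{eq.close}
\|\sigma_{\alpha,i}-1/\beta\|_2=O(m^{-1/2})\;,
\end{equation}
and that
\begin{equation}\label{eq.above}
\sum_i\tau\bigl(\kappa(\sigma_{\alpha,i})H_{\alpha,i}\bigr)\leq n\kappa_0g(y_\alpha)+O(m^{-1/2})\;.
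\end{equation}

\emph{Step 3: a lower bound in terms of the coloring.} Fix $i$ again, and put
$$R=\sum_cP_i^c\,\bigl(T(y)_c\bigr)^{-1}q_c\in z_0\cB z_0\;.$$
Then $R=R^*=p_iR$, $RT(y)R=R$ and $\|R\|=O(1)$. Let
$$v=\xi_\alpha\xi_\alpha^*\ot\kappa(\sigma_\alpha)^{1/2}\in D\;,\qquad\zeta=\kappa_0^{1/2}R\,\xi_\alpha\xi_\alpha^*\in\cB\;.$$
By Lemma \ref{lem.sub}, $E_D(H)=E_D((b-\Sigma)^{-1})$ and $b-\Sigma>0$. Since $\zeta=p_iz_0\zeta$, completing the square gives
$$\tau\bigl(\kappa(\sigma_\alpha)H_\alpha\bigr)=\Tr\bigl(v^*(b-\Sigma)^{-1}v\bigr)\geq2\operatorname{Re}\Tr(\zeta^*v)-\Tr\bigl(\zeta^*(\theta'-\Sigma_0)\zeta\bigr)\;.$$
By \eqref{eq.close}, in the $2$-norm given by $\Tr$, the elements $v$ and $\Sigma_0$ are within $O(m^{-1/2})$ of $\kappa_0^{1/2}\xi_\alpha\xi_\alpha^*$ and $\phi(y)$, respectively. Using $RT(y)R=R$, we see that the right side equals, up to $O(m^{-1/2})$,
$$\kappa_0\Tr(R\,\xi_\alpha\xi_\alpha^*)=\kappa_0\sum_c\nu(c)\,\bigl\langle P_i^c(T(y)_c)^{-1}\xi_\alpha,\xi_\alpha\bigr\rangle\;.$$
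Summing over $i$ and comparing with \eqref{eq.above}, we get
$$\sum_c\nu(c)\,\bigl\langle(T(y)_c)^{-1}\xi_\alpha,\xi_\alpha\bigr\rangle\leq n\,g(y_\alpha)+O(m^{-1/2})\;.$$
Because $y$ commutes with the cyclic shift, the matrix $\sum_c\bar\nu(c)(T(y)_c)^{-1}$ is circulant, and the left side is its eigenvalue at $\xi_\alpha$. This proves the proposition.
\end{proof}

\section{Applications to paving problems}

\begin{theorem}\label{thm.main}
There exist constants $\delta_n>0$, $n\geq3$, such that the following statements hold for every MASA $A$ in a {\rm II}$_1$ factor $M$. All partitions are partitions of $1$ with projections $p_1,\ldots,p_n\in A^\omega$.

$1^\circ$ There is a self-adjoint unitary $x\in M^\omega\ominus A^\omega$ such that $\|\sum_ip_ixp_i\|\geq2\sqrt{n-1}/n$ for every $n\geq2$ and every partition.

$2^\circ$ Assume that $\cN_M(A)''$ is a direct sum of algebras of type {\rm I}$_1$ and {\rm I}$_2$. For every $n\geq2$ and every self-adjoint contraction $x\in M^\omega\ominus A^\omega$, there is a partition with $\|\sum_ip_ixp_i\|\leq2\sqrt{n-1}/n$. Thus
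$$\eps(A\subset M;n)=2\sqrt{n-1}/n\quad\text{for all}\;\;n\geq2\;.$$

$3^\circ$ If $\cN_M(A)''$ is not of this form, then
$$\eps(A\subset M;n)\geq2\sqrt{n-1}/n+\delta_n\quad\text{for all}\;\;n\geq3\;.$$

$4^\circ$ If $A$ is not singular and $n\geq3$, there are self-adjoint contractions $x_1,x_2\in M^\omega\ominus A^\omega$ such that every partition satisfies $\|\sum_ip_ix_jp_i\|\geq2\sqrt{n-1}/n+\delta_n$ for $j=1$ or $j=2$.
\end{theorem}
\begin{proof}
$1^\circ$ Apply Proposition \ref{prop.free} with $F=M_2(\C)$ and $D_0=\C1$. For each $r$, choose matrix units of size $2N_r$ in $M$ whose diagonal is a partition of $1$ in $A$. This identifies $M$ with $F\ot M_{N_r}(\C)\ot P_r$, in such a way that $A\subset F\ot\C^{N_r}\ot P_r$. So $M^\omega=\bM$ and $A^\omega\subset\cB$. Put $x=u\operatorname{diag}(1,-1)u$. Then $E_\cB(x)=0$, so $x\in M^\omega\ominus A^\omega$.

Suppose that $p\in A^\omega$ is a projection with $\|pxp\|<\theta'<\theta_n$. Put $b=\theta'p+L(1-p)$ with $L$ large. Lemma \ref{lem.sub} gives $w\in Q$ with $w-1>0$ and $E_\cC((b-x)^{-1})=(w-x)^{-1}$. With $\sigma=w^{-1}$, we get from \eqref{eq.psi} that
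$$\tau\bigl((\theta'-x)(b-x)^{-1}\bigr)=\tau\Bigl(\frac{\sigma(\theta'-\sigma)}{1-\sigma^2}\Bigr)\leq\frac{\theta'}{\theta_n}\,\tau\Bigl(\frac{\sigma(\theta_n-\sigma)}{1-\sigma^2}\Bigr)\leq\frac{\theta'}{n\theta_n}\;.$$
By \eqref{eq.count}, $\tau(p)<1/n$. Since every partition contains a projection of trace at least $1/n$, the statement follows.

\smallskip
$2^\circ$ As $\theta_2=1$, we may assume $n\geq3$. By Lemma \ref{lem.norm}, it suffices to treat $M=M_2(\C)\ot M_1$ and $A=\C^2\ot A_1$, with $A_1\subset M_1$ singular. Take a unitary $v_0\in M_1\ominus A_1$, for instance one that exchanges two complementary projections of $A_1$. Choose a von Neumann subalgebra $N\subset M_1^\omega$ with separable predual that contains $v_0$ and the entries of $x$, and is invariant under $E_{A_1^\omega}$. Put $B=N\cap A_1^\omega$.

Apply Theorem \ref{thm.popa} to a countable $\|\cdot\|_2$-dense subset of the unit ball of $N\ominus B$. We obtain $A_0\cong L^\infty[0,1]$ inside $A_1^\omega$ for which the conclusion holds with $X=N\ominus B$. For $v\in A_0\ominus\C1$ and $b\in B$, we have $\tau(vb)=\tau(v_0^*\,v\,(bv_0))=0$. So $B$ and $A_0$ generate $B\mathbin{\overline\ot}A_0$. As $N\ominus B$ is a $B$-bimodule, it also follows that $B\mathbin{\overline\ot}A_0$ and $N$ are free over $B$. Hence
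$$\cB=M_2(\C)\ot(B\mathbin{\overline\ot}A_0)\quad\text{and}\quad\cC=M_2(\C)\ot N\quad\text{are free over}\quad D=M_2(\C)\ot B\;.$$

Write $B=L^\infty(Z)$. Then $y=E_D(x)$ is a measurable field of self-adjoint $2\times2$ contractions with zero diagonal. Choose a measurable map $c$ from $Z\times[0,1]$ to the colorings of two points, such that $c(z,\cdot)$ has the law $\nu_{y(z)}$ of Lemma \ref{lem.adm}.$1^\circ$. The fields $p_i=P_i^c$ form a partition of $1$ in $A^\omega\cap\cB$.

Let $\eta>0$. By admissibility, $p_i(\theta_n+\eta-\phi(y))p_i\geq\eta p_i$. Let $R$ be the inverse of this element in $p_i\cB p_i$. Since $\nu_{y(z)}$ is invariant under permutations of the colors,
$$E_D(R)(z)\leq\frac1n\sum_c\nu_{y(z)}(c)\,\bigl(T(y(z))_c\bigr)^{-1}\leq g(y(z))\;.$$
Also, $\|x\|\leq1$ gives $(\beta-x)^{-1}\leq(\beta+x)/(\beta^2-1)$, whence $E_D((\beta-x)^{-1})\leq g(y)$. Lemma \ref{lem.upper}, with $w=\beta$ and $g=g(y)$, yields $p_ixp_i\leq(\theta_n+\eta)p_i$. Since $\nu_{-y}=\nu_y$, the same partition works for $-x$. Letting $\eta\to0$, we get $\|\sum_ip_ixp_i\|\leq\theta_n$. The equality for $\eps(A\subset M;n)$ now follows from $1^\circ$.

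\smallskip
$3^\circ$ Let $d=3$ and let $y$ be a circulant matrix with eigenvalues $\frac1{4n},\frac2{4n},-\frac3{4n}$. It is self-adjoint, has zero diagonal, and $\|y\|<1/\beta$. By Lemma \ref{lem.adm}.$2^\circ$, no measure is admissible for both $y$ and $-y$. By compactness, there is $\eta>0$ such that no probability measure $\nu$ satisfies both inequalities
$$\sum_c\nu(c)\,\bigl(T(\pm y)_c\bigr)^{-1}\leq n\,g(\pm y)+\eta\;.$$
Choose $m$, depending only on $n$, so large that Proposition \ref{prop.force} applies to $y$ and $-y$ with $Cm^{-1/2}\leq\eta$. Let $x_0\in F$ be an $m$-dilation of $y$.

By Lemma \ref{lem.norm}, there is a normalizing system $(e_{jl})$ of size $d$. Cutting it down, we may assume $d(m+1)\tau(e_{11})\leq1$. Put $z_0=\sum_je_{jj}$. Choose mutually orthogonal projections $z_1,\ldots,z_d\in A(1-z_0)$ of trace $m\tau(e_{11})$, and put $e=z_0+\cdots+z_d$. We identify $D_0$ with the algebra spanned by the $e_{jl}$ and the $z_\alpha$.

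For each $r$, split $e_{11}$ into $hN_r$ projections of equal trace in $A$, and transport these to the other $e_{jj}$ by the $e_{j1}$. Split each $z_\alpha$, $\alpha\geq1$, into $hmN_r$ projections of the same trace in $A$. As $M$ is a factor, all these projections form the diagonal of a system of matrix units compatible with the $e_{jl}$. This gives an identification $eMe=F\ot M_{N_r}(\C)\ot P_r$ that respects $D_0$, and under which $Ae\subset F\ot\C^{N_r}\ot P_r$. Thus $eM^\omega e=\bM$ and $A^\omega e\subset\cB$.

Put $x=ux_0u$. Since $E_\cB(x)=y\oplus0$ and $y$ has zero diagonal, $x$ is a self-adjoint contraction in $M^\omega\ominus A^\omega$. For any partition $p_1,\ldots,p_n\in A^\omega$, the partition $p_1e,\ldots,p_ne$ of $e$ is classical. Indeed, the projections $\sum_le_{lj}p_ie_{jl}$ belong to the abelian algebra $A^\omega$ and commute with $M_d(\C)$, so we can take
$$q_c=\prod_{j=1}^d\Bigl(\sum_{l=1}^de_{lj}\,p_{c(j)}\,e_{jl}\Bigr)\;.$$
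If $\|\sum_ip_ixp_i\|\leq\theta_n+m^{-2}$, then Proposition \ref{prop.force} applies to $x$ and to $-x$, with the same $\bar\nu$. This contradicts the choice of $\eta$. So any $\delta_n\leq m^{-2}$ works.

\smallskip
$4^\circ$ By Lemma \ref{lem.norm}, there is a normalizing system of size $d=2$. For $j=1,2$, let $y^{(j)}$ be the $2\times2$ matrix with zero diagonal and off-diagonal entries $j/(4n)$. By Lemma \ref{lem.adm}.$1^\circ$, no measure is admissible for both $y^{(1)}$ and $y^{(2)}$. Now repeat the proof of $3^\circ$ with this pair in place of $y,-y$, using the same $m$, $F$ and $u$ for both dilations. Let $\delta_n$ be the smaller of the two values of $m^{-2}$ obtained.
\end{proof}

Statement $2^\circ$ covers all singular MASAs, and statement $3^\circ$ covers all Cartan subalgebras. If $A_1\subset M_1$ is singular and $n\geq3$, then the MASA $\C^d\ot A_1\subset M_d(\C)\ot M_1$ has paving constant $\theta_n$ exactly when $d\leq2$. Together with \cite[Theorem 4.1]{PV15}, statement $4^\circ$ shows that simultaneous paving with the bound $\theta_n$, for any one $n\geq3$, characterizes singularity. We finally turn to the classical case.

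\begin{corollary}\label{cor.matrix}
For every $n\geq3$, there is a finite self-adjoint matrix $x$ with zero diagonal and $\|x\|\leq1$ such that
$$\Bigl\|\sum_{i=1}^np_ixp_i\Bigr\|>2\sqrt{n-1}/n+\delta_n$$
for every partition of $1$ with diagonal projections $p_1,\ldots,p_n$. In particular, $\eps(\cD\subset\cB(\ell^2\N);n)>2\sqrt{n-1}/n$.
\end{corollary}
\begin{proof}
Take $y$, $m$ and $x_0$ as in the proof of Theorem \ref{thm.main}.$3^\circ$, and apply Proposition \ref{prop.free} with $P_r=\C$. Equip $F\ot M_{N_r}(\C)$ with the product basis, using a basis of $\cH$ that consists of the standard basis of $\C^d\ot\C^h$ and bases of the $\cK_\alpha$. Let $E$ be the expectation onto the diagonal. The ultraproduct of the diagonal algebras lies in $\cB$ and is normalized by the matrix units of $M_d(\C)$. So, as before, all its partitions are classical, and none of them paves $ux_0u$ with norm at most $\theta_n+\delta_n$.

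Put $x_r=u_rx_0u_r$ and $\eta_r=\|E(x_r)\|_2^{1/2}$. Then $\lim_\omega\eta_r=0$. The spectral projection $f_r$ of $E(x_r)$ for $[-\eta_r,\eta_r]$ satisfies $\tau(1-f_r)\leq\eta_r^2$. Hence the matrices
$$x_r'=(1+\eta_r)^{-1}f_r\bigl(x_r-E(x_r)\bigr)f_r$$
are self-adjoint contractions with zero diagonal, and they also represent $ux_0u$. If each of them had a paving of norm at most $\theta_n+\delta_n$, so would $ux_0u$. So one of the $x_r'$ has the required property.
\end{proof}

\begin{remark}\label{rem.open}
$1^\circ$ The conjecture in \cite{PV15} is also formulated for elements $x\in M\ominus A$, paved over $A^\omega$. This gives the same supremum. Indeed, the cut-off in the last proof represents any self-adjoint contraction in $M^\omega\ominus A^\omega$ by self-adjoint contractions in $M\ominus A$, and pavings of these can be combined by a diagonal argument (cf.\ \cite[Theorem 2.7]{PV14}). So Theorem \ref{thm.main} decides that formulation as well.

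$2^\circ$ In the situation of Theorem \ref{thm.main}.$3^\circ$ and of Corollary \ref{cor.matrix}, the exact value of the paving constant remains open. Our argument gives no gap that stays comparable to $\theta_n$ as $n\to\infty$, so it does not decide whether $\sqrt n\,\eps(A\subset M;n)\to2$. It also uses both ends of the spectrum. It therefore leaves open whether, for every MASA and every self-adjoint contraction $x\in M^\omega\ominus A^\omega$, one can achieve the one-sided bound $\sum_ip_ixp_i\leq2\sqrt{n-1}/n$.
\end{remark}

\end{document}
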